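\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LOQ}{L_1(\mathbb{G})}
\newcommand{\LTQ}{L_2(\mathbb{G})}
\newcommand{\LIQ}{L_{\infty}(\mathbb{G})}
\newcommand{\LIQH}{L_{\infty}(\hat{\mathbb{G}})}
\newcommand{\BLTQ}{\mc{B}(L_2(\mathbb{G}))}
\newcommand{\TCQ}{\mc{T}(L_2(\mathbb{G}))}
\newcommand{\Gam}{\Gamma}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\bar{\otimes}}
\newcommand{\id}{\iota}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}{\mathbin{\square}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

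\title[Dixmier's problem with coefficients]{Amenability and Dixmier's problem with coefficients for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Day and Dixmier, uniformly bounded representations of an amenable group are unitarizable. We prove the converse for every locally compact quantum group, provided that the representations are allowed coefficients in a von Neumann algebra on which the quantum group acts. We also characterize amenable actions by the vanishing of bounded cohomology with such coefficients. The same method shows that a covariant completely bounded projection onto a von Neumann subalgebra can always be replaced by a covariant conditional expectation, which answers a question of Crann and Neufang.
\end{abstract}

\maketitle

\section{Introduction}

Day\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification:} Primary 46L67 43A07, Secondary 22D12 46L07 46L55 46M10.} \cite{Da} and Dixmier \cite{Di} showed that uniformly bounded Hilbert space representations of an amenable group are unitarizable, and Dixmier asked about the converse. For discrete groups a positive solution has recently been given in \cite{O}. For locally compact groups and quantum groups we know of no general answer. Earlier converses followed two routes. The first restricts the similarity: Pisier \cite{P2} proved that a discrete group is amenable if the similarity can always be found in the von Neumann algebra generated by the representation. The second enlarges the group: Monod and Ozawa \cite{MO}, and then Gheysens and Monod \cite{GM} in the locally compact case, characterized amenability by the unitarizability of wreath products. Neither route extends to a general quantum group $\G$. The first passes through injectivity of the group von Neumann algebra, which detects amenability for inner amenable groups \cite{LP} but not for $SL_2(\mathbb{R})$ \cite{C}. The second depends on Bernoulli shifts and percolation. For quantum groups, the implication from amenability is studied in \cite{BDS,BY}, and non-unitarizable representations of particular examples are constructed in \cite{KY}.

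Crann and Neufang \cite{CN} repaired the link between injectivity and amenability by requiring the conditional expectation to be covariant. Here we use their point of view to obtain a converse to the Day--Dixmier theorem for \emph{every} locally compact quantum group. Given an action of $\G$ on a von Neumann algebra $N$, a bounded representation with coefficients in $N$ is an invertible $1$-cocycle in $\LIQ\oten N$. Our main result, Theorem \ref{dixmier}, says that $\G$ is amenable if and only if all such cocycles are cohomologous to unitary ones. No regularity, exactness, separability or Kac assumption is made.

Section 2 fixes notation and adapts a criterion of Pisier and Haagerup for the existence of a conditional expectation.

In section 3 we construct an action for which conditional expectations are automatically covariant. It is a version of the strictly outer action on a free Araki--Woods factor found by Vaes \cite{V2}. We combine it with cotensor products, which De Commer and De Ro \cite{DD} used to study amenable actions of compact quantum groups.

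Section 4 contains a covariant form of the theorem of Pisier and Christensen--Sinclair \cite{P1,CS}: the range of a covariant completely bounded projection is the range of a covariant conditional expectation whenever it is a von Neumann subalgebra. Consequently, $\G$ is amenable as soon as $\BLTQ$ is an injective left $\TCQ$-module for completely bounded morphisms. This was left open in \cite[Remark 5.6]{CN}.

The main theorem is proved in section 5, together with a cohomological characterization of amenable actions. The cocycles come from splitting an invariant tuple into a column and a row. This idea goes back to Bo\.zejko and Fendler \cite{BF}, and its combination with free group coefficients to Pisier \cite{P2}.

We do not settle Dixmier's problem without coefficients. The action we use is far from inner, and for ordinary representations the method yields only injectivity of $\LIQH$ (Corollary \ref{strong}).

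\section{Preliminaries}

Let $\G=(\LIQ,\Gam,\varphi,\psi)$ be a locally compact quantum group \cite{KV}, and let $\Lambda:\mathfrak{n}_\varphi\to\LTQ$ be the GNS map of the left Haar weight. The fundamental unitaries $W\in\LIQ\oten\LIQH$ and $V\in\LIQH'\oten\LIQ$ satisfy
\[\Gam(x)=W^*(1\ten x)W=V(x\ten1)V^*,\qquad(\Gam\ten\id)(W)=W_{13}W_{23}.\]
For $a\in\mathfrak{n}_\varphi$ and $f\in\LOQ$, the element $a\star f=(f\ten\id)\Gam(a)$ lies in $\mathfrak{n}_\varphi$, and
\begin{equation}\label{gns}\Lambda(a\star f)=(f\ten\id)(W^*)\Lambda(a).\end{equation}
Let $\sigma$ be the flip and $U=\hat JJ$ the product of the two modular conjugations. Then
\begin{equation}\label{flip}\sigma V\sigma=(1\ten U)W(1\ten U^*),\qquad U^*\LIQ'U=\LIQ.\end{equation}
We call $\G$ \emph{amenable} if there is a state $m$ on $\LIQ$ with $m((\id\ten f)\Gam(x))=f(1)m(x)$ for all $x$ and $f$.

Subalgebras are unital, and conditional expectations need not be normal. A completely bounded map $\Phi:A\to B$ between von Neumann algebras has an amplification $\Phi\ten\id:A\oten N\to B\oten N$ with the same completely bounded norm. It is determined by
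\[(\id\ten\omega)((\Phi\ten\id)(X))=\Phi((\id\ten\omega)(X))\qquad(\omega\in N_*),\]
and it commutes with $\id\ten\theta$ for every normal completely bounded map $\theta$ on $N$ \cite{N}. In particular, it is a $(1\ten N)$-bimodule map. If $E$ is a conditional expectation onto $A$, then $E\ten\id$ is a conditional expectation onto $A\oten N$, and hence an $(A\oten N)$-bimodule map. All identities between amplifications below can be checked by slicing with product functionals.

A \emph{left action} of $\G$ on $N$ is an injective normal unital $*$-homomorphism $\gamma:N\to\LIQ\oten N$ with $(\Gam\ten\id)\gamma=(\id\ten\gamma)\gamma$. Its fixed point algebra is $N^\gamma=\{x:\gamma(x)=1\ten x\}$. \emph{Right actions} $\alpha:A\to A\oten\LIQ$ are defined symmetrically. By \cite[Theorem 2.7]{V1},
\begin{equation}\label{range}\alpha(A)=\{X\in A\oten\LIQ:(\alpha\ten\id)(X)=(\id\ten\Gam)(X)\}.\end{equation}
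A completely bounded map $\Phi$ between two right actions is \emph{covariant} if $(\Phi\ten\id)\circ\alpha=\alpha\circ\Phi$. As in \cite{DD}, the action $\alpha$ is \emph{amenable} if there is a conditional expectation $A\oten\LIQ\to\alpha(A)$ which is covariant for $\id\ten\Gam$. For $A=\C$ this is amenability of $\G$.

For a von Neumann algebra $A$ and $x=(x_1,\dots,x_n)\in A^n$, put
\[\norm{x}_c=\Big\|\sum x_k^*x_k\Big\|^{1/2},\qquad\norm{x}_r=\Big\|\sum x_kx_k^*\Big\|^{1/2},\]
\[K_A(t,x)=\inf\{\norm{y}_c+t\norm{z}_r:x=y+z,\ y,z\in A^n\}\qquad(t>0).\]
Let $\norm{x}_A$ be the norm obtained from $\norm{\cdot}_c$ and $\norm{\cdot}_r$ on $A^n$ by complex interpolation with parameter $1/2$. The next theorem is due to Pisier \cite{P1} in the semifinite case and to Haagerup in general. Proofs are published in \cite[Chapters 22 and 23]{P3}; see also the appendix of \cite{BMO}.

\begin{thm}[Pisier, Haagerup]\label{PH}
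Let $A\subseteq B$ be von Neumann algebras.
\begin{enumerate}
\item For $x\in A^n$ we have $\norm{x}_A^2=\norm{\sum x_k\ten\bar x_k}_{A\ten_{\max}\bar A}$.
\item If $\norm{x}_A=\norm{x}_B$ for all $n$ and all $x\in A^n$, then there is a conditional expectation $B\to A$.
\end{enumerate}
\end{thm}

We need the following consequence.

\begin{prop}\label{criterion}
Let $A\subseteq B$ be von Neumann algebras. Suppose there is $C\geq1$ such that $K_A(2^j,x)\leq CK_B(2^j,x)$ for all $j\in\mathbb{Z}$, all $n$ and all $x\in A^n$. Then there is a conditional expectation $B\to A$.
\end{prop}

\begin{proof}
By the comparison of the real and complex methods \cite[Lemma 3.1.3 and Theorem 4.7.1]{BL}, there is an absolute constant $c$ with
\[2^{-j/2}K_B(2^j,x)\leq c\norm{x}_B,\qquad\norm{x}_A\leq c\sum_{j\in\mathbb{Z}}2^{-j/2}K_A(2^j,x).\]
The norms $\norm{\cdot}_c$ and $\norm{\cdot}_r$ differ by a factor of at most $\sqrt n$. So both $\norm{x}_c$ and $\norm{x}_r$ are at most $\sqrt n\,K_B(1,x)\leq c\sqrt n\norm{x}_B$. Using the hypothesis and the two trivial decompositions of $x$, we get
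\[2^{-j/2}K_A(2^j,x)\leq c\min(C,\sqrt n\,2^{-|j|/2})\norm{x}_B.\]
Summing over $j$ gives $\norm{x}_A\leq C'(1+\log n)\norm{x}_B$, with $C'$ independent of $n$ and $x$.

Now let $w=\sum x_k\ten\bar x_k$. Then $(w^*w)^p=\sum_Ix_I\ten\bar x_I$, where $x_I$ runs over the $n^{2p}$ products $x_{i_1}^*x_{j_1}\cdots x_{i_p}^*x_{j_p}$. We apply the last estimate to the tuple $(x_I)$. By Theorem \ref{PH}(1),
\[\norm{x}_A^{2p}\leq C'(1+2p\log n)\norm{x}_B^{2p}.\]
Letting $p\to\infty$ gives $\norm{x}_A\leq\norm{x}_B$. The reverse inequality always holds, so Theorem \ref{PH}(2) applies.
\end{proof}

\section{Automatic Covariance}

We begin with the action of Vaes \cite{V2}. We include a direct proof of the property we need, which makes clear that separability plays no role.

\begin{prop}\label{outer}
Let $\G$ be a locally compact quantum group. There is a left action $\beta$ of $\G$ on a von Neumann algebra $F$ such that
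\[\beta(F)'\cap(\BLTQ\oten F)=\LIQ'\ten1.\]
\end{prop}

\begin{proof}
Let $\mc F$ be the full Fock space over $H=\LTQ\ten\ell_2$, with vacuum $\Omega$ and vacuum projection $P_\Omega$. Write $l_n(\xi)$ and $r_n(\xi)$ for left and right creation by $\xi\ten e_n$. For $a\in\mathfrak A=\mathfrak n_\varphi\cap\mathfrak n_\varphi^*$, put
\[s_n(a)=l_n(\Lambda(a))+l_n(\Lambda(a^*))^*.\]
Let $F$ be the von Neumann algebra generated by this self-adjoint family.

The map $S:\Lambda(a)\mapsto\Lambda(a^*)$ is closable, so $S^*$ is densely defined. For $\xi$ in the domain of $S^*$, put $d_n(\xi)=r_n(\xi)+r_n(S^*\xi)^*$. Then
\[[s_n(a),d_k(\xi)]=\delta_{nk}\big(\la\xi,\Lambda(a^*)\ra-\la\Lambda(a),S^*\xi\ra\big)P_\Omega=0.\]
Thus $d_k(\xi)\in F'$. By induction on the length of words, $\Omega$ is cyclic for $F'$.

Let $u=W\ten1\in\LIQ\oten\mc B(H)$. Giving the leg of $\LIQ$ the number $0$, set
\[Z=1\oplus\bigoplus_{k\geq1}u_{0k}\cdots u_{02}u_{01}\in\LIQ\oten\mc B(\mc F).\]
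Then $(\Gam\ten\id)(Z)=Z_{13}Z_{23}$, so $\beta(x)=Z^*(1\ten x)Z$ is a left action on $\mc B(\mc F)$. For a creation operator all factors but one cancel, and
\[\beta(l_n(\xi))(\zeta\ten\eta)=W^*(\zeta\ten\xi)\ten e_n\ten\eta\qquad(\zeta\in\LTQ,\ \eta\in\mc F).\]
We apply (\ref{gns}) to $a$ and to $a^*$, and use $(a\star f)^*=a^*\star\bar f$. This gives $(f\ten\id)\beta(s_n(a))=s_n(a\star f)$ for all $f\in\LOQ$. Hence $\beta$ restricts to an action on $F$.

Suppose that $X\in\BLTQ\oten F$ commutes with $\beta(F)$. Let $Q_n$ be the projection of $\LTQ\ten\mc F$ corresponding to the words of length at least two whose first letter lies in $\LTQ\ten e_n$. We claim that
\begin{equation}\label{vanish}Q_nX(\theta\ten e_n)\to0\qquad(\theta\in\LTQ\ten\LTQ).\end{equation}
It suffices to take $\theta=\zeta\ten\xi$ with $\xi$ in the domain of $S^*$. With $\eta=X(\zeta\ten\Omega)$, we then have $X(\theta\ten e_n)=(1\ten d_n(\xi))\eta$. The annihilation part of $d_n(\xi)$ tends to zero strongly. The norm of $Q_n(1\ten r_n(\xi))\eta$ is $\norm{\xi}$ times the norm of the component of $\eta$ with first letter in $\LTQ\ten e_n$. These components are mutually orthogonal, and (\ref{vanish}) follows.

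Fix $a\in\mathfrak A$ with $\norm{\Lambda(a)}=1$, and let $L_n$ be the isometry $\beta(l_n(\Lambda(a)))$. Since $\beta(s_n(a))-L_n\to0$ strongly, for $\zeta\in\LTQ$ and $\eta=X(\zeta\ten\Omega)$ we have
\[\norm{XL_n(\zeta\ten\Omega)-L_n\eta}\to0.\]
Now $L_n(\zeta\ten\Omega)=W^*(\zeta\ten\Lambda(a))\ten e_n$, so $Q_nL_n\eta\to0$ by (\ref{vanish}). But $\norm{Q_nL_n\eta}=\norm{\eta-(1\ten P_\Omega)\eta}$ for every $n$. Therefore $X(\zeta\ten\Omega)=x\zeta\ten\Omega$ for some $x\in\BLTQ$. As $\Omega$ is cyclic for $F'$, we obtain $X=x\ten1$.

Finally, evaluating the relation $[X,\beta(s_1(a))]=0$ at $\zeta\ten\Omega$, for all $a\in\mathfrak A$, shows that $x\ten1$ commutes with $W^*$. Thus $x\in\LIQ'$. The reverse inclusion holds because $\beta(F)\subseteq\LIQ\oten F$.
\end{proof}

From now on we put $\mc D=\BLTQ\oten F$, and we identify $\BLTQ$ with $\BLTQ\ten1$.

\begin{prop}\label{D}
The algebra $\mc D$ is a factor. It carries a left action $\delta$ of $\G$ with the following properties:
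\begin{enumerate}
\item $\delta(x)=W^*(1\ten x)W$ for $x\in\BLTQ$. In particular, $\delta$ restricts to $\Gam$ on $\LIQ$, and $\LIQH'\subseteq\mc D^\delta$.
\item There is a von Neumann subalgebra $F_0\subseteq\mc D^\delta$ with $F_0'\cap\mc D=\LIQ$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta_1(X)=\sigma_{12}(\id\ten\beta)(X)\sigma_{12}$, which is a left action on $\mc D$, and let $\delta(X)=W_{12}^*\beta_1(X)W_{12}$. We have $(\Gam\ten\id)(W)=W_{13}W_{23}$ and $(\id\ten\beta_1)(W_{12})=W_{13}$. So both $(\Gam\ten\id)\delta(X)$ and $(\id\ten\delta)\delta(X)$ equal
\[W_{23}^*W_{13}^*\,(\id\ten\beta_1)\beta_1(X)\,W_{13}W_{23}.\]
Thus $\delta$ is an action, and (1) is clear.

For $y\in F$, let $Y=(U^*\ten1)\beta(y)(U\ten1)$, and let $F_0$ be the algebra of all such $Y$. We have $(\id\ten\beta)\beta(y)=V_{12}\beta(y)_{13}V_{12}^*$. So (\ref{flip}) gives
\[\beta_1(Y)=U_2^*V_{21}\beta(y)_{23}V_{21}^*U_2=W_{12}Y_{23}W_{12}^*,\]
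that is, $\delta(Y)=1\ten Y$. By Proposition \ref{outer}, $F_0'\cap\mc D=U^*\LIQ'U=\LIQ$. In particular the centre of $\mc D$ is contained in $\BLTQ$, and so it is trivial.
\end{proof}

\begin{prop}\label{automatic}
Let $C$ be a von Neumann algebra, and let $1\ten\mc D^\delta\subseteq\mc P\subseteq\mc Q\subseteq C\oten\mc D$ be von Neumann algebras. Put $\mc P_0=\mc P\cap(C\oten\LIQ)$ and $\mc Q_0=\mc Q\cap(C\oten\LIQ)$. Then every conditional expectation $E:\mc Q\to\mc P$ restricts to a conditional expectation $\mc Q_0\to\mc P_0$ which is covariant for $\id\ten\Gam$.
\end{prop}

\begin{proof}
By Proposition \ref{D}(2), the relative commutant of $1\ten F_0$ in $C\oten\mc D$ is $C\oten\LIQ$. Since $E$ is a $(1\ten F_0)$-bimodule map, it takes $\mc Q_0$ onto $\mc P_0$.

For $X\in C\oten\LIQ$ we have $(\id\ten\Gam)(X)=V_{23}(X\ten1)V_{23}^*$. Moreover $V_{23}\in\mc P\oten\LIQ$, because $V\in\LIQH'\oten\LIQ$. Hence $\mc P_0$ and $\mc Q_0$ are invariant, and for $X\in\mc Q_0$,
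\[(E\ten\id)(\id\ten\Gam)(X)=V_{23}(E(X)\ten1)V_{23}^*=(\id\ten\Gam)(E(X)).\qedhere\]
\end{proof}

For a right action $\alpha$ on $A$, the \emph{cotensor product} is the von Neumann algebra
\[A\sq\mc D=\{X\in A\oten\mc D:(\alpha\ten\id)(X)=(\id\ten\delta)(X)\}.\]
It contains $1\ten\mc D^\delta$. By (\ref{range}) and Proposition \ref{D}(1),
\begin{equation}\label{core}(A\sq\mc D)\cap(A\oten\LIQ)=\alpha(A).\end{equation}

\section{Completely Bounded Injectivity}

When $\G$ is trivial, the implication $(2)\Rightarrow(1)$ below is the theorem of Pisier and Christensen--Sinclair \cite{P1,CS}.

\begin{thm}\label{projection}
Let $\alpha$ be a right action of a locally compact quantum group $\G$ on a von Neumann algebra $B$, and let $A\subseteq B$ be an invariant von Neumann subalgebra. The following statements are equivalent:
\begin{enumerate}
\item there is a covariant conditional expectation $B\to A$;
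\item there is a covariant completely bounded projection $B\to A$;
\item there is a completely bounded projection $B\sq\mc D\to A\sq\mc D$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$ Let $P$ be such a projection, and let $X\in B\sq\mc D$. Then
\[(\alpha\ten\id)(P\ten\id)(X)=(P\ten\id\ten\id)(\alpha\ten\id)(X)=(P\ten\id\ten\id)(\id\ten\delta)(X)=(\id\ten\delta)(P\ten\id)(X).\]
So $P\ten\id$ restricts to a projection of $B\sq\mc D$ onto $A\sq\mc D$.

$(3)\Rightarrow(1)$ A completely bounded projection increases row and column norms by at most the factor of its completely bounded norm. Proposition \ref{criterion} therefore provides a conditional expectation $B\sq\mc D\to A\sq\mc D$. By Proposition \ref{automatic} and (\ref{core}), it restricts to a conditional expectation $\alpha(B)\to\alpha(A)$ which is covariant for $\id\ten\Gam$. As $\alpha$ intertwines the actions $\alpha$ and $\id\ten\Gam$, this gives (1).
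\end{proof}

\begin{cor}
A right action $\alpha$ on $A$ is amenable if and only if there is a covariant completely bounded projection $A\oten\LIQ\to\alpha(A)$.
\end{cor}

We turn to the question from \cite{CN}. The map $\Gam^r(x)=V(x\ten1)V^*$ is a co-multiplication on $\BLTQ$. It induces a product $\rhd$ on $\TCQ$, and it makes $\BLTQ$ a faithful left module via $\rho\rhd x=(\id\ten\rho)\Gam^r(x)$. As in \cite[\S5]{CN}, injectivity means that morphisms extend along embeddings which split as maps of operator spaces. It was shown in \cite[Theorem 5.5]{CN} that $\G$ is amenable if and only if this module is injective when all morphisms and splittings are completely contractive.

\begin{cor}\label{question}
A locally compact quantum group $\G$ is amenable if and only if $\BLTQ$ is injective in the category of left operator $(\TCQ,\rhd)$-modules with completely bounded morphisms.
\end{cor}

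\begin{proof}
In either category, a faithful module $X$ is injective exactly when the canonical embedding $X\to\mc{CB}(\TCQ,X)$ has a left inverse which is a morphism (cf.\ \cite[\S5]{CN}). For $X=\BLTQ$ this embedding is $\Gam^r$, and the module structure on $\BLTQ\oten\BLTQ$ is that of the right action $\id\ten\Gam^r$.

If $\Phi$ is a completely bounded morphism with $\Phi\circ\Gam^r=\id$, then $\Gam^r\circ\Phi$ is a covariant completely bounded projection onto $\Gam^r(\BLTQ)$. Theorem \ref{projection} gives a covariant conditional expectation $E$ with the same range. Then $(\Gam^r)^{-1}\circ E$ is a completely contractive morphism which is a left inverse of $\Gam^r$. So the two notions of injectivity agree for $\BLTQ$, and \cite[Theorem 5.5]{CN} finishes the proof.
\end{proof}

\section{Bounded Cocycles}

Let $\mc L=\mc B(\ell_2)\oten\mc L(\mathbb F_\infty)$, where $\mc L(\mathbb F_\infty)$ is the free group factor, with trace $\tau$. The next result turns a closed range condition into a conditional expectation.

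\begin{prop}\label{closed}
Let $\pi_1,\pi_2:\mc Q\to\mc R$ be normal unital $*$-homomorphisms of von Neumann algebras. Put $\partial=\pi_1-\pi_2$ and $\mc P=\ker\partial$. If $\partial\ten\id:\mc Q\oten\mc L\to\mc R\oten\mc L$ has norm closed range, then there is a conditional expectation $\mc Q\to\mc P$.
\end{prop}

\begin{proof}
By the open mapping theorem, there is $C$ such that every $c$ in the range of $\partial\ten\id$ has a preimage of norm at most $C\norm{c}$. Fix $n$ and $t=2^{-j}$ with $j\geq0$, and put $m=4^j$, so that $mt^2=1$. Write $\norm{y}_t=\max(\norm{y}_c,t\norm{y}_r)$.

Choose distinct free generators $g_{ki}$ for $k\leq n$ and $i\leq m$. For an $n$-tuple $y$ in any von Neumann algebra, set
\[\theta(y)=t\sum_{k,i}y_k\ten e_{i1}\ten\lambda(g_{ki}).\]
The coefficients $a_{ki}=t\,y_k\ten e_{i1}$ satisfy $\norm{\sum a_{ki}^*a_{ki}}=\norm{y}_c^2$ and $\norm{\sum a_{ki}a_{ki}^*}=t^2\norm{y}_r^2$. The inequality of Haagerup and Pisier \cite[Proposition 1.1]{HP} bounds $\norm{\sum a_{ki}\ten\lambda(g_{ki})}$ by twice the larger of the row and column norms of $(a_{ki})$. Hence
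\begin{equation}\label{upper}\norm{\theta(y)}\leq2\norm{y}_t.\end{equation}

For $T\in\mc Q\oten\mc L$, let $T^{(i)}\in\mc Q\oten\mc L(\mathbb F_\infty)$ be its $(i,1)$ entry. Put
\[T_{ki}=(\id\ten\tau)\big(T^{(i)}(1\ten\lambda(g_{ki})^*)\big),\qquad\kappa(T)_k=t\sum_{i\leq m}T_{ki}.\]
Then $\kappa(\theta(y))=y$. By the Cauchy--Schwarz and Bessel inequalities,
\begin{align*}
\sum_k\kappa(T)_k^*\kappa(T)_k&\leq\sum_{k,i}T_{ki}^*T_{ki}\leq\sum_{i\leq m}(\id\ten\tau)(T^{(i)*}T^{(i)})\leq\norm{T}^2,\\
\sum_k\kappa(T)_k\kappa(T)_k^*&\leq\sum_{k,i}T_{ki}T_{ki}^*\leq\sum_{i\leq m}(\id\ten\tau)(T^{(i)}T^{(i)*})\leq m\norm{T}^2.
\end{align*}
Thus $\norm{\kappa(T)}_t\leq\norm{T}$. The entries of $\kappa(T)$ are slices of $T$, so $\kappa$ maps the kernel of $\partial\ten\id$ into $\mc P^n$.

Now let $x\in\mc P^n$. Write $x=y+z$ in $\mc Q^n$, and put $\mu=\norm{y}_c+t\norm{z}_r$. The tuple $\partial y=-\partial z$ has column norm at most $2\norm{y}_c$ and row norm at most $2\norm{z}_r$. So $\norm{\partial y}_t\leq2\mu$, and (\ref{upper}) gives
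\[\norm{(\partial\ten\id)\theta(y)}=\norm{\theta(\partial y)}\leq4\mu.\]
Choose $b\in\mc Q\oten\mc L$ with $(\partial\ten\id)(b)=(\partial\ten\id)\theta(y)$ and $\norm{b}\leq4C\mu$. Then $y-\kappa(b)=\kappa(\theta(y)-b)$ belongs to $\mc P^n$. The decomposition $x=(y-\kappa(b))+(z+\kappa(b))$ therefore takes place in $\mc P^n$, and
\[K_{\mc P}(t,x)\leq\mu+2\norm{\kappa(b)}_t\leq(1+8C)\mu.\]
Hence $K_{\mc P}(t,x)\leq(1+8C)K_{\mc Q}(t,x)$. Since $K(1/t,x)=t^{-1}K(t,x^*)$, the same holds with $1/t$ in place of $t$. Proposition \ref{criterion} now applies.
\end{proof}

\begin{defn}
Let $\alpha$ be a right action on $A$ and $\gamma$ a left action on $N$. An \emph{additive cocycle} for $(\alpha,\gamma)$ is an element $c\in A\oten\LIQ\oten N$ such that
\begin{equation}\label{additive}(\id\ten\Gam\ten\id)(c)=(\alpha\ten\id\ten\id)(c)+(\id\ten\id\ten\gamma)(c).\end{equation}
It is a \emph{coboundary} if $c=(\id\ten\gamma)(b)-(\alpha\ten\id)(b)$ for some $b\in A\oten N$.
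\end{defn}

Every element of the latter form satisfies (\ref{additive}). For a group and $A=\C$ these are the usual bounded $1$-cocycles with values in $N$, and we then speak of additive cocycles for $\gamma$.

\begin{thm}\label{actions}
Let $\alpha$ be a right action of a locally compact quantum group $\G$ on a von Neumann algebra $A$. The following statements are equivalent:
\begin{enumerate}
\item $\alpha$ is amenable;
\item for every left action $\gamma$, every additive cocycle for $(\alpha,\gamma)$ is a coboundary;
\item for the left action $\gamma=\delta\ten\id$ on the factor $\mc D\oten\mc L$, the coboundaries for $(\alpha,\gamma)$ form a norm closed subspace.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Composing a covariant conditional expectation with $\alpha^{-1}$, we obtain a unital completely positive map $E:A\oten\LIQ\to A$ with $E\circ\alpha=\id$ and $(E\ten\id)(\id\ten\Gam)=\alpha\circ E$. Given a cocycle $c$, put $b=(E\ten\id)(c)$. Applying $E\ten\id\ten\id$ to (\ref{additive}) gives $(\alpha\ten\id)(b)=c+(\id\ten\gamma)(b)$. So $c$ is the coboundary of $-b$.

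$(2)\Rightarrow(3)$ The cocycles form a closed subspace.

$(3)\Rightarrow(1)$ Apply Proposition \ref{closed} to $\mc Q=A\oten\mc D$, with $\pi_1=\id\ten\delta$ and $\pi_2=\alpha\ten\id$. This yields a conditional expectation $A\oten\mc D\to A\sq\mc D$. By Proposition \ref{automatic} and (\ref{core}), it restricts to a covariant conditional expectation $A\oten\LIQ\to\alpha(A)$.
\end{proof}

\begin{defn}
Let $\gamma$ be a left action of $\G$ on $N$. A \emph{bounded representation with coefficients in $(N,\gamma)$} is an invertible element $v\in\LIQ\oten N$ such that
\begin{equation}\label{mult}(\Gam\ten\id)(v)=(\id\ten\gamma)(v)(1\ten v).\end{equation}
It is \emph{unitarizable} if $\gamma(s)v(1\ten s^{-1})$ is unitary for some invertible $s\in N$.
\end{defn}

For the trivial action on $\mc B(H)$, equation (\ref{mult}) reads $(\Gam\ten\id)(v)=v_{13}v_{23}$. We then recover the usual notions of an invertible bounded representation and of similarity to a unitary one.

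\begin{thm}\label{dixmier}
Let $\G$ be a locally compact quantum group. The following statements are equivalent:
\begin{enumerate}
\item $\G$ is amenable;
\item for every action of $\G$ on a von Neumann algebra $N$, every bounded representation with coefficients in $N$ is unitarizable;
\item there is $\varepsilon>0$ such that, for every action of $\G$ on a factor $N$, every bounded representation $v$ with coefficients in $N$ and $\norm{v},\norm{v^{-1}}\leq1+\varepsilon$ is unitarizable;
\item for every action of $\G$ on a factor, every additive cocycle is a coboundary.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ This is the averaging argument of Day and Dixmier. Let $m$ be an invariant mean, so that $(m\ten\id)\Gam(x)=m(x)1$. Put $R=(m\ten\id)(v^*v)\in N$, and note that $\norm{v^{-1}}^{-2}\leq R\leq\norm{v}^2$. By (\ref{mult}),
\[(\Gam\ten\id)(v^*v)=(1\ten v^*)(\id\ten\gamma)(v^*v)(1\ten v).\]
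Applying $m\ten\id\ten\id$ gives $1\ten R=v^*\gamma(R)v$. With $s=R^{1/2}$, the invertible element $\gamma(s)v(1\ten s^{-1})$ is therefore an isometry, and hence a unitary.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$ Let $c$ be an additive cocycle for an action $\gamma$ on a factor $N$. After rescaling, we may assume that $\norm{c}\leq\varepsilon$. Then
\[v=\begin{pmatrix}1&c\\0&1\end{pmatrix}\]
is a bounded representation with coefficients in $M_2(N)$, where $\gamma$ acts entrywise, and $\norm{v},\norm{v^{-1}}\leq1+\varepsilon$. If $s$ unitarizes $v$, then $R=s^*s$ satisfies $v^*\gamma(R)v=1\ten R$. The first row of this equation is
\[\gamma(R_{11})=1\ten R_{11},\qquad\gamma(R_{11})c+\gamma(R_{12})=1\ten R_{12}.\]
As $R$ is positive and invertible, so is $R_{11}$. Hence $c=\gamma(b)-1\ten b$ with $b=-R_{11}^{-1}R_{12}$.

$(4)\Rightarrow(1)$ Statement (4) implies statement (3) of Theorem \ref{actions} for $A=\C$.
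\end{proof}

Finally, we record what the argument gives for ordinary representations. Following \cite{P2}, call $\G$ \emph{strongly unitarizable} if every invertible bounded representation $v\in\LIQ\oten\mc B(H)$ is unitarized by an element of the von Neumann algebra generated by the operators $(f\ten\id)(v)$, $f\in\LOQ$.

\begin{cor}\label{strong}
Amenable locally compact quantum groups are strongly unitarizable. If $\G$ is strongly unitarizable, then $\LIQH$ is injective. Thus the two properties are equivalent for discrete Kac algebras and for inner amenable locally compact groups.
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{dixmier}(2) to the trivial action on the von Neumann algebra generated by $v$.

Suppose that $\G$ is strongly unitarizable. Let $N=\BLTQ\oten\mc L\ten M_2$, with the action $\gamma(x)=W^*(1\ten x)W$. If $v$ satisfies (\ref{mult}), then $Wv\in\LIQ\oten N$ is an ordinary invertible bounded representation. So $(1\ten s)Wv(1\ten s^{-1})=W\gamma(s)v(1\ten s^{-1})$ is unitary for some invertible $s\in N$, and $v$ is unitarizable. As in the proof of $(3)\Rightarrow(4)$, every additive cocycle with values in $\BLTQ\oten\mc L$ is then a coboundary. Proposition \ref{closed} gives a conditional expectation of $\BLTQ$ onto the fixed point algebra $\LIQH'$, so $\LIQH$ is injective. The last statement follows from the theorems of Ruan \cite{Ru} and of Lau and Paterson \cite{LP}.
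\end{proof}

\begin{remark}
The coefficients are what allow us to pass from injectivity to amenability. In Corollary \ref{strong} the conditional expectation has no reason to be covariant, whereas on $\mc D$ covariance is forced by Proposition \ref{automatic}. We do not know whether Theorem \ref{dixmier} remains true when only trivial actions are allowed.
\end{remark}

\end{document}
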